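# Framed $E_2$-algebras are cobar constructions of involutive Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over a principal ideal domain, the cobar construction with its Connes–Moscovici operator is an equivalence between the homotopy theory of conilpotent DG-Hopf algebras satisfying $S^2=\mathrm{Id}$ and that of augmented framed $E_2$-algebras. As a consequence, for every 2-reduced simplicial set $X$, Baues' Hopf algebra $\Omega C_*(X)$ is naturally quasi-isomorphic over $\mathbb Z$ to an involutive one, whose Connes–Moscovici operator induces Getzler's operator on $H_*(\Omega^2X)$. The main step is to enlarge any involutive Hopf algebra, without changing its homotopy type, until all its cyclic classes are represented by primitive elements.

**Contents.** Introduction. 1. Notations and preliminaries. 2. Homotopy structures on the cobar construction. 3. Resolutions of involutive Hopf algebras. 4. The equivalence. 5. Applications.

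## Introduction

For a 1-reduced simplicial set $X$, Adams' cobar construction $\Omega C_*(X)$ computes the homology of the loop space [1]. Baues made it a DG-Hopf algebra [5], whose own cobar construction computes $H_*(\Omega^2X)$ when $X$ is 2-reduced. Rotating the sphere makes $H_*(\Omega^2X)$ a Batalin–Vilkovisky algebra [13]. This structure comes from an action of the framed little discs operad.

There is a parallel construction in algebra. The cobar construction of a Hopf algebra is a homotopy G-algebra [12, 17]. If the antipode satisfies $S^2=\mathrm{Id}$, the Connes–Moscovici operator makes its homology a BV-algebra [7, 19]. The cyclic Deligne theorem lifts this to a framed $E_2$-structure.

Quesney [23] applied this construction to $\Omega C_*(X)$. He expressed $S^2-\mathrm{Id}$ as a sequence of obstructions and showed that they vanish for double suspensions. Over rings containing $\mathbb Q$, he used a cocommutative deformation of the coproduct. Neither argument applies to a general $X$ over $\mathbb Z$.

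We show that a strictly involutive model always exists, and that the reason is purely algebraic. Let $R$ be a principal ideal domain. Our Hopf algebras are $\mathbb Z$-graded, flat over $R$ and conilpotent. A map between them is a weak equivalence if its cobar construction is a quasi-isomorphism.

**Theorem 4.2.** *The cobar construction induces an equivalence of $\infty$-categories*
$$\{\text{involutive DG-Hopf algebras}\}[\text{weak equivalences}^{-1}]\ \simeq\ \{\text{augmented framed }E_2\text{-algebras over }R\}.$$

Thus the single equation $S^2=\mathrm{Id}$ accounts for all the higher homotopies of a framed structure. In particular, the chains on any double loop space form, up to equivalence of framed $E_2$-algebras, the cobar construction of an involutive Hopf algebra. We also obtain the homotopy invariant form of the involutivity problem.

**Corollary 5.2.** *A DG-Hopf algebra is weakly equivalent to an involutive one if and only if the $E_2$-structure of its cobar construction extends, up to equivalence, to a framed $E_2$-structure.*

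For Baues' Hopf algebra this condition always holds.

**Theorem 5.3.** *Every 2-reduced simplicial set $X$ has a functorial involutive DG-Hopf algebra $\mathcal H(X)$, naturally quasi-isomorphic to $\Omega C_*(X)$ as a DG-Hopf algebra. There is a natural isomorphism of BV-algebras $H_*(\Omega\mathcal H(X))\cong H_*(\Omega^2X)$ carrying the Connes–Moscovici operator to Getzler's.*

Our models are large and have elements of negative degree. We do not claim that the coproduct can be corrected on the algebra $\Omega C_*(X)$ itself. Some enlargement is unavoidable: for $X=S^3$, no 1-reduced involutive Hopf algebra gives Getzler's operator modulo 2 (Proposition 5.4).

The closest earlier result is Young's bar–cobar duality between Hopf algebras and unframed $E_2$-algebras [29]; see also Ginot and Yalin [14]. In characteristic zero, homotopy involutive Lie bialgebras are related to homotopy BV-algebras in [6]. These works do not treat the equation $S^2=\mathrm{Id}$. The difficulty is that imposing it by a quotient or a subobject is not homotopy invariant.

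We construct the inverse functor by attaching cells. Adjoining a primitive generator preserves involutivity, but kills only a class represented by a primitive element. To make enough classes primitive, we first embed the Hopf algebra in a cofree involutive one of cohomological dimension two. We then restore the homotopy type by passing to relative noncommutative differential forms. The first step uses a coalgebra version of Anick's criterion for strongly free sets [3]. The second uses the forms of Cuntz and Quillen [8], with a coproduct as in Woronowicz's calculus [28].

Section 1 fixes conventions. Section 2 recalls the operad actions and determines the effect of adjoining primitive generators. Section 3 constructs the resolutions, and Section 4 proves the equivalence. Section 5 contains the applications.

## 1. Notations and preliminaries

### 1.1. Conventions

Complexes are $\mathbb Z$-graded, differentials have degree $-1$, and signs follow the Koszul rule. Unless otherwise stated, filtrations are increasing, exhaustive and indexed by $\mathbb N$.

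Over $R$, flat means torsion-free, and tensoring with a flat complex preserves quasi-isomorphisms. The *residue fields* of $R$ are its fraction field and the fields $R/(\varpi)$ with $\varpi$ prime. A map of flat complexes is a quasi-isomorphism if and only if it becomes one over every residue field.

### 1.2. The cobar construction

Let $(C,\nabla)$ be a coaugmented DG-coalgebra with reduced coproduct $\overline\nabla$. We write
$$\overline\Omega C=\bigoplus_{n\ge1}(s^{-1}\overline C)^{\otimes n},\qquad \Omega C=R\oplus\overline\Omega C,\qquad d=d_0+d_1 .$$
Here $d_0$ comes from the differential of $C$ and $d_1$ from $\overline\nabla$. We call $n$ the *length*.

We write $\mathrm{Cotor}^n(C)$ for the cohomology of $d_1$ in length $n$. **It does not depend on the differential of $C$.** For a tensor coalgebra $T^c(U)$ it is $U$ in length one and zero in greater length.

**Lemma 1.1.** *Let $f:C\to C'$ be a map of coaugmented DG-coalgebras. Suppose that $f$ preserves coalgebra filtrations with $F_0=R$ and flat graded pieces, and that each $F_mf$ is a quasi-isomorphism. Then $\Omega f$ is a quasi-isomorphism.*

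*Proof.* Use the induced filtrations of the cobar constructions. In the $m$-th graded piece the length is at most $m$. Filtering this piece by length reduces the claim to the Künneth theorem. ∎

### 1.3. Hopf algebras

A *Hopf algebra* will mean a flat conilpotent DG-bialgebra. It has an antipode $S$, given by the convolution geometric series. It is *involutive* if $S^2=\mathrm{Id}$. Since $S^2$ is multiplicative, this can be checked on algebra generators.

We write $P(H)$ for the primitives and $*$ for the free product. For a conilpotent coalgebra $C$, the tensor algebra on $\overline C$ is the free Hopf algebra $T(C)$. For a complex $V$, the notation $T(V)$ means that $V$ is primitive.

On $\overline H$ we have $S=-\mathrm{Id}-\mu(S\otimes1)\overline\nabla$. Applying $S$ once more gives
$$S^2-\mathrm{Id}=\beta\,\overline\nabla,\qquad\text{where }\ \beta=(\mathrm{Id}-S)\mu(S\otimes 1):\overline H\otimes\overline H\to\overline H. \tag{1}$$
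For primitive $a$ and $b$, we have $\beta(a\otimes b)=-[a,b]$.

## 2. Homotopy structures on the cobar construction

### 2.1. The operad actions

Let $\mathcal G$ be the operad of non-unital homotopy G-algebras. Its homology is the Gerstenhaber operad. Let $\Lambda=\mathbb Z[\Delta]/(\Delta^2)$ with $|\Delta|=1$. We use the cyclic Deligne theorem in the following form [18; 4, §4; 25].

**Theorem 2.1.** *There is a DG-operad $\mathcal F\supset\mathcal G$ over $\mathbb Z$, with $\mathcal F(0)=0$ and $\mathcal F(1)=\Lambda$, which is a chain model of the framed little discs operad in positive arities and has the following properties.*

1. *$\mathcal G(n)$ and $\mathcal F(n)$ are bounded complexes of free $\mathbb Z[\Sigma_n]$-modules.*
2. *Composition $\mathcal G(n)\otimes\Lambda^{\otimes n}\to\mathcal F(n)$ is a quasi-isomorphism.*
3. *$\mathcal F$ acts naturally on the normalized total complex of any cyclic operad with multiplication in complexes. The suboperad $\mathcal G$ acts by the cup product and the braces, and $\Delta$ acts by Connes' operator.*

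One may take for $\mathcal F$ Kaufmann's cellular chains of cacti. The operations are finite integral combinations of composites of structure maps, so they act on both the sum and the product totalizations. Our proofs use only properties 1–3. The $\mathcal F$-algebras are the non-unital framed $E_2$-algebras, or equivalently the augmentation ideals of augmented ones.

For a Hopf algebra $H$, the complexes $H^{\otimes n}$ form an operad with multiplication $1\otimes1$ and composition
$$(a_1\otimes\cdots\otimes a_m)\circ_i(b_1\otimes\cdots\otimes b_n)=\pm\, a_1\otimes\cdots\otimes a_i^1b_1\otimes\cdots\otimes a_i^nb_n\otimes\cdots\otimes a_m. \tag{2}$$
This makes $\overline\Omega H$ a $\mathcal G$-algebra. Up to sign, the bracket of two primitives is their commutator.

If $H$ is involutive, this operad is cyclic [19], with
$$\tau(a_1\otimes\cdots\otimes a_n)=\nabla^{(n-1)}(Sa_1)\cdot(a_2\otimes\cdots\otimes a_n\otimes1). \tag{3}$$
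Then $\overline\Omega H$ is an $\mathcal F$-algebra and $\Delta$ is the Connes–Moscovici operator. It lowers length by one and anticommutes with both $d_0$ and $d_1$. It vanishes in length one and equals $\beta$ in length two, up to the suspension signs.

For an $\mathcal F$-algebra $A$, we equip $A[u]$ and $A[[u]]$ with the differential $d_u=d+u\Delta$, where $|u|=-2$. Power series are taken degreewise.

Let $\mathcal P$ be $\mathcal G$ or $\mathcal F$. A *cell algebra* is a $\mathcal P$-algebra obtained from $0$ by successively attaching free generators. It is $R$-free. By property 1, the $\mathcal P$-algebras form a semi-model category [26, Theorem 6.3.1], which presents the $\infty$-category of $\mathcal P$-algebras in the derived category of $R$ [27]. We use the following consequences.

- Functorial cell resolutions exist.
- Freely adjoining pairs $e,de$ to a cell algebra is a quasi-isomorphism.
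- The coproduct of cell algebras is their homotopy coproduct $\sqcup^h$.
- Geometric realizations are computed on underlying complexes, and every algebra is a realization of free algebras $\mathcal P\circ V$.

### 2.2. Free products

In this subsection $R$ is a field.

**Lemma 2.2.** *Restriction from $\mathcal F$-algebras to $\mathcal G$-algebras preserves homotopy coproducts.*

*Proof.* By properties 1 and 2, the map $\mathcal G\circ(\Lambda\otimes V)\to\mathcal F\circ V$ is a quasi-isomorphism. This proves the claim for free algebras. The general case follows by geometric realization. ∎

The next lemma goes back to Milgram's models [20]; compare [29].

**Lemma 2.3.** *For every complex $V$, the map $\mathcal G\circ s^{-1}V\to\overline\Omega T(V)$ is a quasi-isomorphism.*

*Proof.* Both sides are Schur functors associated with bounded complexes of free $\Sigma_n$-modules. It therefore suffices to compare the parts multilinear in generators $v_1,\dots,v_n$ of degree zero.

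Choose an ordered multihomogeneous basis of the free Lie algebra on the $v_i$. By the Poincaré–Birkhoff–Witt theorem, in square-free multidegrees the coalgebra $T(V)$ is the tensor product of the coalgebras $R\oplus R\ell$, where $\ell$ runs through this basis. Hence the multilinear homology of $\Omega T(V)$ has as a basis the ordered products of classes $s^{-1}\ell$ whose supports partition $\{1,\dots,n\}$. Up to sign, these are the images of the standard basis of the Gerstenhaber operad. ∎

**Proposition 2.4.** *For every Hopf algebra $H$ and graded vector space $V$, the natural map*
$$\overline\Omega H\sqcup^h\overline\Omega T(V)\longrightarrow\overline\Omega(H*T(V))$$
*is an equivalence of $\mathcal G$-algebras.*

*Proof.* Suppose first that $H=T(C)$. Let $L(C)$ be the $\mathcal G$-algebra freely generated by the associative algebra $\overline\Omega C$. As a graded algebra it is $\mathcal G\circ s^{-1}\overline C$, and it is a cell algebra because $C$ is conilpotent.

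Put the kernel of $\overline\nabla^{(n)}:\overline C\to\overline C^{\otimes(n+1)}$ in filtration $2n-1$. Then $\overline\nabla$ strictly lowers the filtration. The associated graded of $L(C)\to\overline\Omega T(C)$ is thus the map of Lemma 2.3 for the complex $\mathrm{gr}\,\overline C$. So $L(C)\to\overline\Omega T(C)$ is a quasi-isomorphism. Since $L(C\oplus V)=L(C)\sqcup L(V)$ and $T(C\oplus V)=T(C)*T(V)$, the proposition holds for $T(C)$.

For general $H$, let $H_\bullet\to H$ be the simplicial resolution $H_n=T^{n+1}(H)$ by free Hopf algebras on coalgebras. Both $\sqcup^h\,\overline\Omega T(V)$ and the forgetful functor commute with realizations. It is therefore enough to prove that
$$|\overline\Omega(H_\bullet*T(V))|\longrightarrow\overline\Omega(H*T(V))$$
is a quasi-isomorphism for every $V$, including $V=0$.

The coradical filtration of $H$ induces Hopf algebra filtrations on the $H_n$. Give $V$ filtration one. Pass to the associated graded, and then filter by length, which is bounded in each graded piece. The resulting complexes involve neither product nor coproduct: they are functors of the filtered complexes $\overline H_n$ alone. The augmented simplicial filtered complex $\overline H_\bullet\to\overline H$ has an extra degeneracy, given by the inclusion of generators. Any functor preserves it, which proves the claim. ∎

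### 2.3. Primitive cells

We return to a principal ideal domain. Let $H$ be involutive, let $Q$ be a cell $\mathcal F$-algebra, and let $q:Q\to\overline\Omega H$ be a quasi-isomorphism. Suppose given homogeneous cycles $\zeta_j\in Q[[u]]$ such that
$$q(\zeta_j)=s^{-1}p_j,\qquad p_j\in P(H).$$

Let $H'=H*T(V)$, where $V$ has a basis of primitive elements $v_j$ with $dv_j=-p_j$. This Hopf algebra is involutive.

Let $Q'$ be obtained from $Q$ by adjoining free generators $y_{j,i}$ for $i\ge0$. Their differentials are defined by
$$d_u y_j=\zeta_j,\qquad y_j=\sum_i y_{j,i}u^i .$$
Since $\Delta$ vanishes in length one, $q$ extends to $q':Q'\to\overline\Omega H'$ by $q'(y_j)=s^{-1}v_j$.

**Proposition 2.5.** *The map $q'$ is a quasi-isomorphism.*

*Proof.* All the complexes are flat and the construction commutes with base change, so we may assume that $R$ is a field. Filtering by the number of new generators reduces us to the case $\zeta_j=0$ and $p_j=0$.

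Then $Q'=Q\sqcup Y$, where $Y$ is the cell algebra on the $y_{j,i}$ with $dy_{j,0}=0$ and $dy_{j,i}=-\Delta y_{j,i-1}$. Let $N\subset Y$ be the free $\Lambda$-module on these generators. Consider
$$\mathcal G\circ s^{-1}V\longrightarrow\mathcal G\circ N\longrightarrow Y\longrightarrow\overline\Omega T(V),$$
where the first map sends $s^{-1}v_j$ to $y_{j,0}$.

The first map is a quasi-isomorphism because $s^{-1}V\to N$ is one. The second is a quasi-isomorphism by property 2, after filtering by the sum of the indices $i$. The composite of all three is a quasi-isomorphism by Lemma 2.3. Hence so is the third.

By Lemma 2.2, $q'$ is now identified with the map of Proposition 2.4. ∎

## 3. Resolutions of involutive Hopf algebras

### 3.1. Saturated Hopf algebras

**Definition 3.1.** An involutive Hopf algebra $K$ is *saturated* if $\mathrm{Cotor}^n(K)=0$ for $n\ge3$ and the map
$$\Delta:\mathrm{Cotor}^2(K)\longrightarrow\mathrm{Cotor}^1(K)=P(K)$$
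is bijective.

This property depends only on the underlying graded Hopf algebra, and it is preserved by filtered colimits.

**Lemma 3.2.** *If $K$ is saturated, then $s^{-1}P(K)\to\overline\Omega K[u]$ is a quasi-isomorphism.*

*Proof.* Give weight $n+2i$ to $u^i$ times an element of length $n$. Then $d_0$ preserves the weight and $d_1+u\Delta$ raises it by one.

Filter by powers of $u$; this filtration is finite in each weight. It shows that the cohomology of $d_1+u\Delta$ is that of $(\mathrm{Cotor}^1\oplus\mathrm{Cotor}^2)[u]$ with differential $u\Delta$. This is $P(K)$. So the quotient $\overline\Omega K[u]/s^{-1}P(K)$ is acyclic for $d_1+u\Delta$.

The top weight component of a $d_u$-cycle in the quotient is a cycle for $d_1+u\Delta$. It can therefore be removed by subtracting a $d_u$-boundary, without creating higher weights. Weights are positive, so this process terminates. ∎

### 3.2. Embedding in a saturated Hopf algebra

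**Proposition 3.3.** *Every involutive Hopf algebra $H$ has a functorial embedding $j:H\to K(H)$, with flat cokernel, in a saturated Hopf algebra.*

*Proof.* **Step 1: construction.** Let $E$ be the ring of operators on $\mathbb Z[z]$ with basis $z^ie_n$ for $i,n\ge0$, where $e_n=\frac1{n!}(d/dz)^n$. Place it in degree zero. Since $[z,z^ie_{n+1}]=-z^ie_n$, the operator $[z,-]$ is surjective on $E$.

Put $U=H\otimes_{\mathbb Z}E$ and $x=1\otimes z$, and choose a graded decomposition $U=Rx\oplus U'$. Then
$$[x,x]=0\qquad\text{and}\qquad[x,-]:U'\to U\ \text{ is surjective}. \tag{4}$$

Regard $U$ as a non-unital algebra. Let $T=T^c(U)$ be the cofree conilpotent Hopf algebra on it [22]. Its product, the quasi-shuffle product, is characterized by the requirement that the projection $\pi:T\to R\oplus U$ be multiplicative. Define
$$\rho=\pi(S^2-\mathrm{Id}):T\to U,\qquad K=\ker\big((1\otimes\rho\otimes1)\nabla^{(2)}\big).$$
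By (1), $\rho$ vanishes on words with at most one letter, and $\rho(a\otimes b)=-[a,b]$ on words with two letters.

The submodule $K$ is a subcomplex and $T/K$ is flat. Coassociativity gives $\nabla K\subset(K\otimes T)\cap(T\otimes K)=K\otimes K$. Applying counits shows that $\rho|_K=0$. The identity
$$\rho(ab)=\rho(a)\,\pi S^2(b)+\pi(a)\,\rho(b)$$
then shows that $\rho$ vanishes on $K\cdot K$, and hence that $K$ is a subalgebra. So $K$ is a Hopf algebra.

The inclusion $K\to T$ and the restriction of $S^2$ are coalgebra maps with the same projection to $U$. They are therefore equal, and $K$ is involutive.

The algebra map $\overline H\to U$, $h\mapsto h\otimes1$, lifts to a Hopf algebra map $j:H\to T$. Since $H$ is involutive, $\rho j=0$, so $j$ takes values in $K$. It has an $R$-linear retraction because $h\mapsto h\otimes 1$ has one. Thus its cokernel is flat.

We set $K(H)=K$. In the rest of the proof we forget the differential of $U$.

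**Step 2: vanishing of $\mathrm{Cotor}^n(K)$ for $n\geq3$.** Put $W=s^{-1}U$ and $\widetilde T=T^c(U\oplus W)$. Let $\delta$ be the coderivation of $\widetilde T$ whose projection is $s^{-1}\rho:T\to W$ on $T$, and is zero on words containing a letter of $W$. Then $\delta^2=0$. Grade $\widetilde T$ by the number of letters in $W$. The cohomology of $\delta$ in degree zero is $K$.

Assign to each word a *pattern* in two symbols $\mathsf a<\mathsf b$ by the substitutions
$$x\mapsto\mathsf a,\qquad U'\mapsto\mathsf b,\qquad W\mapsto\mathsf{ab}.$$
Order the patterns first by length and then lexicographically.

Each term of $\delta$ replaces a block of at least two letters of $U$ by one letter of $W$. There are four cases.

- A block of three or more letters shortens the pattern.
- A block with pattern $\mathsf{aa}$ contributes zero, by (4).
- A block with pattern $\mathsf{ba}$ or $\mathsf{bb}$ lowers the pattern lexicographically.
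- A block with pattern $\mathsf{ab}$ leaves the pattern unchanged.

The patterns therefore filter $(\widetilde T,\delta)$. Occurrences of $\mathsf{ab}$ in a pattern never overlap. So each graded piece is a tensor product of copies of $Rx$, of $U'$, and of the two-term complex
$$Rx\otimes U'\longrightarrow W,\qquad x\otimes a\longmapsto-s^{-1}[x,a].$$
By (4), this complex is quasi-isomorphic to its kernel, which is flat. Hence every graded piece has cohomology only in degree zero.

Let $F_m\widetilde T$ be spanned by the words whose pattern has length at most $m$. Only finitely many patterns occur in it, so $K\cap F_m\widetilde T\to F_m\widetilde T$ is a quasi-isomorphism. By Lemma 1.1, so is $\overline\Omega K\to\overline\Omega\widetilde T$. This map preserves the sum of the cobar length and the number of letters in $W$.

Finally, $\delta$ strictly lowers the total number of letters. Filtering by that number shows that $s^{-1}(U\oplus W)\to\overline\Omega\widetilde T$ is a quasi-isomorphism. The summands $U$ and $W$ contribute to $\mathrm{Cotor}^1(K)$ and $\mathrm{Cotor}^2(K)$ respectively. Hence $\mathrm{Cotor}^n(K)=0$ for $n\ge3$.

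**Step 3: bijectivity of $\Delta$.** We have $P(K)=U$. For $a\in U'$, the element $x\otimes a\in\overline K\otimes\overline K$ is a cocycle and $\beta(x\otimes a)=-[x,a]$. By (4), $\Delta$ is surjective.

Let $w\in\overline K\otimes\overline K$ be a cocycle with $\beta(w)=0$. Since $\mathrm{Cotor}^2(T)=0$, we can write $w=\overline\nabla c$ with $c\in\overline T$. Equation (1) gives $S^2c=c$, so $\rho(c)=0$. Apart from $1\otimes c\otimes1$, every term of $\nabla^{(2)}c$ has its middle factor in $K$. Therefore $(1\otimes\rho\otimes1)\nabla^{(2)}c=0$, that is, $c\in K$. So $w$ is a coboundary in $K$, and $\Delta$ is injective. ∎

### 3.3. Restoring the homotopy type

The embedding $j$ is not a weak equivalence in general. We can correct this because saturation does not involve the differential.

**Proposition 3.4.** *Let $H\subset K$ be involutive Hopf algebras with $K/H$ flat. There is a functorial involutive Hopf algebra $\mathcal D$ and a weak equivalence $H\to\mathcal D$ which factors through $K$ as a map of graded Hopf algebras.*

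*Proof.* Let $\mathcal D$ be the algebra of noncommutative differential forms on $K$ relative to $H$ [8, §2]. It is generated by $K$ and by symbols $\partial k$ of degree $|k|-1$, subject to the condition that $\partial$ be a linear derivation vanishing on $H$. Up to shift, its part of form degree $n$ is
$$\mathcal D^n=K\otimes_HN_n,\qquad\text{where } N=K/H,\quad N_n=N^{\otimes_Hn},\quad N_0=H.$$
Extend $\partial$ so that $\partial^2=0$, and extend the differential $d$ of $K$ so that it anticommutes with $\partial$. Give $\mathcal D$ the differential $d+\partial$.

Since $\nabla H\subset H\otimes H$, the coproduct and counit of $K$ extend uniquely to algebra maps commuting with $\partial$. They make $\mathcal D$ a DG-bialgebra. The inclusion of $H$ is a chain map, and the inclusion of $K$ is a map of graded bialgebras. The construction commutes with base change.

*The case of a field.* Give $K$ its coradical filtration and $H$ the induced one. Then $\mathrm{gr}\,H\subset\mathrm{gr}\,K$ are connected Hopf algebras for the filtration grading. By [21, Theorem 4.4], $\mathrm{gr}\,K$ is a free left $\mathrm{gr}\,H$-module, with a homogeneous basis containing $1$. Lifting this basis shows that $N$ is free as a filtered left $H$-module, on generators of positive filtration. By induction every $N_n$ is free as a filtered left $H$-module.

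Tensor $0\to H\to K\to N\to0$ on the right with $N_n$. The result is a direct sum of shifted copies of this sequence, so
$$0\longrightarrow N_n\longrightarrow\mathcal D^n\longrightarrow N_{n+1}\longrightarrow0$$
is exact in each filtration level. The operator $\partial$ is the composite $\mathcal D^n\to N_{n+1}\to\mathcal D^{n+1}$. We obtain exact sequences
$$0\to F_mH\to F_m\mathcal D^0\to F_m\mathcal D^1\to\cdots\to F_m\mathcal D^m\to0 .$$
Thus each $F_mH\to F_m\mathcal D$ is a quasi-isomorphism. The filtration of $\mathcal D$ gives $k$ and $\partial k$ the same level, so it is a bialgebra filtration with $F_0=R$. Hence $\mathcal D$ is conilpotent, and $H\to\mathcal D$ is a weak equivalence by Lemma 1.1.

*The general case.* Let $M$ be a right $H$-module which is flat over $R$, and let $\varpi$ be a prime. Since $\varpi$ acts injectively on $H$ and on $N$,
$$\mathrm{Tor}_1^H(M/\varpi,N)=\mathrm{Tor}_1^{H/\varpi}(M/\varpi,N/\varpi).$$
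This group vanishes by the freeness just proved. So $\varpi$ acts injectively on $M\otimes_HN$, which is therefore flat over $R$. By induction, every $\mathcal D^n$ is flat.

Conilpotency can now be checked over the fraction field, and the weak equivalence over the residue fields. Both follow from the case of a field.

The antipode of $\mathcal D$ extends that of $K$ and commutes with $\partial$. So $S^2$ fixes the generators $k$ and $\partial k$, and $\mathcal D$ is involutive. ∎

We write $H^+$ for the result of applying Proposition 3.4 to $H\subset K(H)$. Thus $H\to H^+$ is a natural weak equivalence which, as a map of graded Hopf algebras, factors through a saturated one.

## 4. The equivalence

A *triple* $t$ is a diagram of $\mathcal F$-algebras
$$\overline\Omega H\xleftarrow{\ q\ }Q\xrightarrow{\ f\ }A,$$
where $H$ is an involutive Hopf algebra, $Q$ is a cell algebra and $q$ is a quasi-isomorphism. A morphism of triples consists of compatible maps on $H$, $Q$ and $A$.

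**Proposition 4.1.** *There is a functor $t\mapsto t_\infty=(H_\infty,Q_\infty,A)$ on triples, with a natural morphism $t\to t_\infty$ equal to the identity on $A$, such that $f_\infty$ is a quasi-isomorphism.*

*Proof.* For a triple $t$, put
$$M(t)=\{\zeta\in Q[[u]]\ :\ q(\zeta)\in s^{-1}P(H)\}.$$
This is a subcomplex of $Q[[u]]$. Consider the following three operations.

(I) Replace $H$ by $H^+$.

(II) For each homogeneous $a\in\overline\Omega H$, adjoin to $Q$ free generators $e_a$ and $de_a$. Set $q(e_a)=a$ and $f(e_a)=0$. This makes $q$ surjective.

(III) For each homogeneous pair $(\zeta,\alpha)\in M(t)\times A[[u]]$ with $d_u\zeta=0$ and $d_u\alpha=f(\zeta)$, attach a primitive cell $(v,y)$ along $\zeta$ as in §2.3. Set $f(y)=\alpha$.

Each operation is functorial and produces a triple, by Proposition 3.4, §2.1 and Proposition 2.5 respectively. Repeat (I), (II), (III) in this order countably many times, and let $t_\infty$ be the colimit. Write $t_i$ for the triple obtained after the $i$-th application of (II). The maps $q_i$ and $q_\infty$ are surjective quasi-isomorphisms.

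If $q$ is a surjective quasi-isomorphism, then $(\ker q)[[u]]$ is acyclic, by successive approximation in $u$. Hence:

$(*)$ *Every subcomplex of $\overline\Omega H[[u]]$ is quasi-isomorphic, via $q$, to its preimage in $Q[[u]]$.*

Primitives commute with filtered colimits. So $(*)$ shows that $\operatorname{colim}M(t_i)\to M(t_\infty)$ is a quasi-isomorphism.

The cycles of the cone of $f:M(t_i)\to A[[u]]$ are, up to sign, the pairs $(\zeta,\alpha)$ used in (III). Such a cycle becomes a boundary at the next stage, because
$$y\in M(t_{i+1}),\qquad d_uy=\zeta,\qquad f(y)=\alpha .$$
The colimit of these cones is therefore acyclic. It follows that $M(t_\infty)\to A[[u]]$ is a quasi-isomorphism.

By (I), the graded Hopf algebra underlying $H_\infty$ is a sequential colimit of saturated ones. So $H_\infty$ is saturated. Let $M'\subset Q_\infty[[u]]$ be the preimage of $\overline\Omega H_\infty[u]$. By Lemma 3.2 and $(*)$, the inclusion $M(t_\infty)\subset M'$ is a quasi-isomorphism. Consequently
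$$f_\infty:M'\longrightarrow A[[u]]$$
is a quasi-isomorphism.

This is a map of DG-modules over $R[u]$, and $u$ acts injectively on both sides. It thus induces a quasi-isomorphism on the cokernels of $u$. Taking constant terms identifies these cokernels with $Q_\infty$ and $A$. Hence $f_\infty:Q_\infty\to A$ is a quasi-isomorphism. ∎

**Theorem 4.2.** *There is a functor $\Phi$ from $\mathcal F$-algebras to involutive Hopf algebras, taking quasi-isomorphisms to weak equivalences, with natural zigzags of weak equivalences*
$$\overline\Omega\,\Phi(A)\simeq A\qquad\text{and}\qquad\Phi(\overline\Omega H)\simeq H .$$
*In particular, $\overline\Omega$ induces an equivalence from the $\infty$-category of involutive Hopf algebras, localized at weak equivalences, to the $\infty$-category of non-unital framed $E_2$-algebras over $R$.*

*Proof.* Apply Proposition 4.1 to the triple $(R,0,A)$, and let $\Phi(A)$ be the resulting Hopf algebra. We obtain natural quasi-isomorphisms
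$$\overline\Omega\,\Phi(A)\longleftarrow Q_\infty\longrightarrow A. \tag{5}$$
They show that $\Phi$ takes quasi-isomorphisms to weak equivalences.

Let $H$ be involutive, and let $q:Q\to\overline\Omega H$ be its functorial cell resolution. Taking $f=q$ defines a triple $t=(H,Q,\overline\Omega H)$. We have morphisms of triples
$$(R,0,\overline\Omega H)_\infty\longrightarrow t_\infty\longleftarrow t,$$
both equal to the identity on the last term. In all three triples, $q$ and $f$ are quasi-isomorphisms. By two-out-of-three, the induced maps
$$\Phi(\overline\Omega H)\longrightarrow H_\infty\longleftarrow H$$
are weak equivalences. They are natural in $H$.

Natural weak equivalences become invertible after localization, so $\overline\Omega$ and $\Phi$ induce inverse equivalences. ∎

## 5. Applications

### 5.1. When a Hopf algebra can be made involutive

**Lemma 5.1.** *A zigzag of quasi-isomorphisms of flat $\mathcal G$-algebras between $\overline\Omega H$ and $\overline\Omega H'$ functorially determines a zigzag of Hopf algebra maps between $H$ and $H'$. These maps are weak equivalences and quasi-isomorphisms.*

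*Proof.* The bar construction $\mathcal B$ takes flat $\mathcal G$-algebras to Hopf algebras [12], and the unit $H\to\mathcal B\overline\Omega H$ is a Hopf algebra map [29, §2]. The unit and counit of the bar–cobar adjunction are quasi-isomorphisms [15]. It follows that the unit is a weak equivalence, and that $\mathcal B$ takes quasi-isomorphisms of flat algebras to weak equivalences. Filtering by length shows that it also takes them to quasi-isomorphisms. Apply $\mathcal B$ to the zigzag and add the two units. ∎

**Corollary 5.2.** *A Hopf algebra $H$ is weakly equivalent to an involutive one if and only if $\overline\Omega H$ is equivalent, as a $\mathcal G$-algebra, to the restriction of an $\mathcal F$-algebra.*

*Proof.* The condition is necessary by Theorem 2.1. Conversely, if it holds, Theorem 4.2 gives an involutive $H'$ with $\overline\Omega H\simeq\overline\Omega H'$ as $\mathcal G$-algebras. A cell resolution of $\overline\Omega H$ then maps by quasi-isomorphisms to both. Apply Lemma 5.1. ∎

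### 5.2. Involutive models of loop spaces

**Theorem 5.3.** *There is a functor $\mathcal H$ from 2-reduced simplicial sets to involutive Hopf algebras over $R$ with the following properties.*

1. *$\mathcal H(X)$ is connected to Baues' Hopf algebra $\Omega C_*(X)$ by a natural zigzag of Hopf algebra maps which are weak equivalences and quasi-isomorphisms.*
2. *There is a natural isomorphism of BV-algebras $H_*(\Omega\mathcal H(X))\cong H_*(\Omega^2|X|;R)$. The operator is that of Connes–Moscovici on the left and that of Getzler on the right.*

*Proof.* Let $G$ be the Kan loop group of $X$. It is 1-reduced. Szczarba's map $\Omega C_*(X)\to C_*(G)$ is a quasi-isomorphism of Hopf algebras, by Franz's theorem [10]. Both sides are 1-reduced, so it is also a weak equivalence.

Formulas (2) and (3), read in the group $G$, make the powers $G^n$ a cyclic operad with multiplication in simplicial sets; compare [24]. Through the shuffle map, the complexes $C_*(G^n)$ form one in complexes. Let $A(X)$ be the augmentation ideal of its normalized *product* totalization. This is a flat $\mathcal F$-algebra. We set
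$$\mathcal H(X)=\Phi(A(X)).$$

We claim that the Alexander–Whitney maps $C_*(G^n)\to C_*(G)^{\otimes n}$ form a map of operads with multiplication. Put $r=m+n-1$. The composition $\circ_i$ first maps $G^m\times G^n$ to $G^r\times G^r$, by repeating the $i$-th coordinate in the first factor and inserting units in the second. It then multiplies coordinatewise. The Alexander–Whitney map turns the repetition into the iterated coproduct. Its compatibility with the shuffle map [2, Chapter 5] turns coordinatewise multiplication into the product of $C_*(G)^{\otimes r}$. This gives formula (2) and proves the claim.

These maps are quasi-isomorphisms in every arity. Since $C_*(G)$ is 1-reduced, its sum and product cobar constructions agree. We therefore obtain a quasi-isomorphism of $\mathcal G$-algebras $A(X)\to\overline\Omega C_*(G)$. Combining it with (5) and Lemma 5.1 proves 1.

For 2, the totalization of the cocyclic space $|G|^\bullet$ is $\Omega|G|$, with the circle action
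$$(\theta\cdot\gamma)(t)=\gamma(\theta)^{-1}\gamma(\theta+t).$$
This is the quotient of the free loop space of $|G|$ by left translations. By the clutching construction, it classifies $|G|$-bundles on $S^2$ trivialized at one pole. It is thus equivariantly equivalent to $\Omega^2|X|$, with the circle rotating $S^2$ about the polar axis.

Evaluating a loop at $n$ ordered points defines a chain map from the singular chains on $\Omega|G|$ to the total complex of singular chains on $|G|^\bullet$. Since $|G|$ is simply connected, this map induces an isomorphism of homology algebras [9]. With the appropriate orientation of the circle, it carries the operator of the circle action to Connes' operator [16]. Comparing simplicial and singular chains identifies the homology of the target with that of $R\oplus A(X)$. Now (5) proves 2. ∎

One can also apply Theorem 4.2 directly to the singular chains of $\Omega^2Y$, for any pointed space $Y$. This gives an involutive Hopf algebra whose cobar construction is equivalent to these chains as a framed $E_2$-algebra, with no connectivity assumption on $Y$.

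### 5.3. The models cannot always be 1-reduced

The involutive Hopf algebras in [23] are 1-reduced. That hypothesis has to be dropped in Theorem 5.3.

**Proposition 5.4.** *There is no 1-reduced involutive Hopf algebra $H$ over $\mathbb F_2$ such that $H_*(\Omega H)\cong H_*(\Omega^2S^3;\mathbb F_2)$ as BV-algebras, with Getzler's operator on the right.*

*Proof.* If $H$ is 1-reduced, every element of degree one in $\Omega H$ has length one. So $\Delta$ vanishes on $H_1(\Omega H)$. Getzler's operator $H_1(\Omega^2S^3;\mathbb F_2)\to H_2(\Omega^2S^3;\mathbb F_2)$ is nonzero, by Gaudens and Menichi [11, Theorem 6.2]. ∎
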